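\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Gnp}{G_{n,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\setlist{itemsep=0.1em, topsep=0.2em, parsep=0.1em}

\newenvironment{assumptions}[1]
  {\begin{quote}\small\textbf{Verifying the assumptions of #1.}}
  {\hfill$\blacklozenge$\end{quote}}

\title{Sprinkling at the critical degree:\\ a sharp threshold for powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov and Truji\'c proved that $O(n)$ random edges typically create the $(2k+1)$-st power of a Hamilton cycle in any $n$-vertex graph of minimum degree $(\frac{k}{k+1}+\alpha)n$. They conjectured that for $\alpha=0$ it suffices to add $O(n\log n)$ random edges. We prove this conjecture, determine the optimal constant, and treat even powers as well. For every $m\ge2$, the sharp threshold for $\Gamma\cup\Gnp$ to contain the $m$-th power of a Hamilton cycle, for a worst-case graph $\Gamma$ of minimum degree $\frac{m-1}{m+1}n$, is $p=\frac{m+1}{2}\cdot\frac{\log n}{n}$. We also determine what happens when the degree is lowered by $h=o(n)$. The sharp threshold does not move as long as $h=o(\log^3 n)$, and for $h\ge\log^3n$ the threshold has order $h^{1/3}/n$.
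\end{abstract}

\section{Introduction}

How large must the minimum degree of an $n$-vertex graph be in order to force a given spanning subgraph? For Hamilton cycles the answer, $n/2$, goes back to Dirac~\cite{Dirac}. The \emph{$k$-th power} $C_n^k$ of a Hamilton cycle is obtained by joining all pairs of vertices at distance at most $k$ along the cycle. Here the answer $kn/(k+1)$ was conjectured by P\'osa and Seymour, and proved for large $n$ by Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}.

Bohman, Frieze, and Martin~\cite{BFM} began the study of such questions for \emph{randomly perturbed graphs}, in which a binomial random graph $\Gnp$ is added to a dense graph $\Gamma$. Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS} showed that, slightly above the P\'osa--Seymour degree, linearly many random edges raise the power by one. In fact they more than double it. This was proved by Nenadov and Truji\'c, and independently by Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht.

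\begin{theorem}[\cite{NT,ADRRS}]\label{thm:NT}
For all $k\ge1$ and $\alpha>0$ there is a constant $C$ such that if $\Gamma$ has $n$ vertices, $\delta(\Gamma)\ge(\frac{k}{k+1}+\alpha)n$, and $p\ge C/n$, then w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.}\ $\Gamma\cup\Gnp$ contains $C_n^{2k+1}$.
\end{theorem}

Nenadov and Truji\'c observed that for $\alpha=0$ even $p=0.1\log n/n$ is too small. They suggested that $p=C\log n/n$ should be enough, and posed this as an open problem. The subsequent work on higher powers~\cite{ADRRS,ADR1,ADR2} retains the slack $\alpha n$. The closest results without slack concern squares and clique factors. B\"ottcher, Parczyk, Sgueglia, and Skokan showed that $\delta(\Gamma)\ge n/3$ and $p\ge C\log n/n$ give a triangle factor~\cite{BPSStri}, and even $C_n^2$~\cite{BPSSsq}. A special case of the work of Antoniuk, Kam\v cev, Reiher, and Tukara~\cite{AKR,AKRT} is that $\delta(\Gamma)\ge(1-2/r)n$ and $p\ge C\log n/n$ give a $K_r$-factor. None of these results identifies the constant $C$.

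We solve the problem of Nenadov and Truji\'c with the optimal constant. Our theorem applies to all powers, and also to degrees below the critical one.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is a constant $C$ such that the following holds for every $\eps>0$ and every $h=h(n)$ with $0\le h=o(n)$. If $\Gamma$ has $n$ vertices,
\[
\delta(\Gamma)\ge\frac{m-1}{m+1}\,n-h,\qquad\text{and}\qquad np\ge(1+\eps)\frac{m+1}{2}\log n+Ch^{1/3},
\]
then w.h.p.\ $\Gamma\cup\Gnp$ contains the $m$-th power of a Hamilton cycle.
\end{theorem}

The conjecture is the case $m=2k+1$ and $h=0$.

\begin{corollary}
Let $k\ge1$ and $\eps>0$. If $\delta(\Gamma)\ge kn/(k+1)$ and $p\ge(k+1+\eps)\log n/n$, then w.h.p.\ $\Gamma\cup\Gnp$ contains $C_n^{2k+1}$.
\end{corollary}

Both terms in the bound on $p$ are necessary, even for a much sparser target than $C_n^m$.

\begin{proposition}\label{prop:lower}
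Let $m\ge2$, $0<\eps<1$, and $-n^{o(1)}\le h=o(n)$. There is an $n$-vertex graph $\Gamma$ with $\delta(\Gamma)\ge\frac{m-1}{m+1}n-h$ such that w.h.p.\ $\Gamma\cup\Gnp$ does not contain $\lfloor n/(m+1)\rfloor$ disjoint copies of $K_{m+1}$ in either of the following cases:
\begin{enumerate}[(i)]
\item $np\le(1-\eps)\frac{m+1}{2}\log n$;
\item $h\ge\log^3n$ and $np\le h^{1/3}/(m+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=m+1$, and obtain $\Gamma$ from $K_n$ by deleting all edges inside a set $A$ of size $\lfloor2n/s+h\rfloor$. Let $\Gnp[A]$ have $I$ isolated vertices and $T$ triangles. A clique containing one of these isolated vertices has no other vertex in $A$. A clique with three vertices in $A$ contains one of the triangles. Hence, if the $\lfloor n/s\rfloor$ cliques exist, then $|A|\le s+2n/s-(I-s)+sT$, and so
\[
h+I\le sT+2s+1.
\]
By monotonicity we may assume that $np$ equals the stated bound. In case (i), w.h.p.\ $I\ge n^{\eps/2}$ and $T\le\log^4n$. In case (ii), w.h.p.\ $T\le(np)^3=h/s^3$. Both contradict the displayed inequality.
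\end{proof}

Thus $\frac{m+1}{2}\log n/n$ is the sharp threshold whenever $-n^{o(1)}\le h\le o(\log^3n)$, and the threshold is $\Theta(h^{1/3}/n)$ whenever $\log^3n\le h=o(n)$. When $m+1$ divides $n$, the same statements follow for $K_{m+1}$-factors. This sharpens the results of~\cite{BPSStri,BPSSsq,AKR,AKRT} quoted above. For ordinary Hamilton cycles, a window just below Dirac's bound was analysed by Espuny D\'iaz and Razafindravola~\cite{ER}.

We do not determine the best constant $C$ in Theorem~\ref{thm:main}. It also remains open how the threshold descends from order $\log n/n$ to order $1/n$ as the degree grows beyond $\frac{m-1}{m+1}n+n^{o(1)}$.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms are natural, and we omit inessential rounding. Asymptotic notation refers to $n\to\infty$. It is uniform over vertices and positions, but implicit constants may depend on the fixed parameters. For constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$. A \emph{pseudoforest} is a graph with at most one cycle in each component. In a word or a cyclic ordering, the \emph{distance} between two positions is the number of steps from one to the other. A \emph{list} is the set of vertices allowed at a given position.

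If $p\ge p_1+\dots+p_r$, then $\Gnp$ contains a union of independent random graphs $G_{n,p_i}$, which we call \emph{rounds}. A round is \emph{fresh} if it has not been examined so far. Following~\cite{NT}, we check the hypotheses of lemmas in separate paragraphs, which end with $\blacklozenge$.

\section{Outline of the proof}

Put $s=m+1$. We need a cyclic ordering of the vertices in which any $s$ consecutive vertices form a clique. For $p$ of order $\log n/n$ the random graph has few triangles. An independent set of $\Gamma$ can therefore contribute only two vertices to almost every such window, and its critical size is $2n/s$. As in~\cite{KSS,AKRT}, we first split off as many parts of size about $2n/s$ as possible, each almost completely joined to the rest of the graph. Call them $A_1,\dots,A_j$. The remainder $A_0$ has about $bn/s$ vertices, where $b=s-2j$. Our ordering mostly repeats the pattern
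\[
\underbrace{A_0\cdots A_0}_{b}\;A_1A_1\;A_2A_2\;\cdots\;A_jA_j.
\]
It requires the $(b-1)$-st power of a cycle in $A_0$ and a Hamilton cycle in each of the other parts. There are three difficulties.

The first is that the parts are only almost completely joined, so each position of the Hamilton cycle in $A_i$ comes with a list of admissible vertices. Rotations destroy such constraints. Spread measures, used as in~\cite{PSSS,NP}, respect them but lose a constant factor in $p$. In Section~\ref{sec:list} we show that the lists cost nothing asymptotically. We spend almost all the random edges on covering $A_i$ by paths of a large constant length $\ell$, and use a spread measure only for the edges that join these paths. If the endpoints of the paths are themselves well spread, then this measure is better than the usual one by a factor of order $\ell$. That absorbs the lost constant.

The second difficulty is that the degree inside $A_0$ may be slightly below the critical value. The connecting argument of~\cite{NT} is then unavailable, and $\Gamma[A_0]$ may even be disconnected. In Section~\ref{sec:nonext} we describe embeddings by words over the reduced graph. We show that any two of the relevant cliques can be joined by a word whose missing edges form a pseudoforest. Such words are available once $np\to\infty$, and we need only boundedly many of them. We combine this with the two-stage absorption scheme of~\cite{NT}.

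Finally, the part sizes need not match the pattern. A surplus in $A_0$ is dealt with by letting some of its vertices take positions of other parts. For a surplus in $A_i$ we use triangles. As in~\cite{BPSStri,AKR}, these are either entirely random or consist of one edge of $\Gamma$ and two random edges. In Section~\ref{sec:proof} we string the triangles along a short path and adapt the pattern to that path.

\section{Szemer\'edi's regularity lemma and random graphs}

A pair $(V_1,V_2)$ of disjoint vertex sets is \emph{$\eps$-regular} if the edge density between any $U_1\subseteq V_1$ and $U_2\subseteq V_2$ with $|U_i|\ge\eps|V_i|$ is within $\eps$ of the density of the pair. If that density is at least $d$ and $|U_2|\ge\eps|V_2|$, then all but at most $\eps|V_1|$ vertices of $V_1$ have at least $(d-\eps)|U_2|$ neighbours in $U_2$.

\begin{theorem}[Regularity lemma, degree form~\cite{KS}]\label{thm:reg}
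For every $\eps>0$ there is $M$ such that, for every $d\in(0,1)$, every graph $\Gamma$ on $n\ge M$ vertices has a partition $V_0,\dots,V_t$ with $t\le M$ and a spanning subgraph $\Gamma'$ with the following properties. We have $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$. Every vertex $v$ satisfies $\deg_{\Gamma'}(v)\ge\deg_\Gamma(v)-(d+\eps)n$. In $\Gamma'$ the sets $V_1,\dots,V_t$ are independent, and any two of them form an $\eps$-regular pair of density $0$ or at least $d$.
\end{theorem}

The \emph{reduced graph} has vertex set $[t]$, and its edges correspond to the pairs of positive density in $\Gamma'$.

We use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form. Given edge sets $S_1,S_2,\dots$, put $\lambda=\sum_ip^{|S_i|}$ and $\bar\Delta=\sum p^{|S_i\cup S_j|}$, where the second sum is over all ordered pairs with $S_i\cap S_j\ne\varnothing$, including those with $i=j$. Then $\Gnp$ contains no $S_i$ with probability at most $\exp(-\lambda^2/(2\bar\Delta))$.

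\begin{lemma}\label{lem:janson}
Let $F$ be a fixed graph, let $\Phi$ be a family of $\Omega(n^{v(F)})$ injections $V(F)\to[n]$, and suppose $np\to\infty$. The probability that no member of $\Phi$ embeds $F$ into $\Gnp$ is $e^{-\omega(n)}$ if $F$ is a forest, and $o(1)$ if $F$ is a pseudoforest.
\end{lemma}

\begin{proof}
We have $\lambda^2/\bar\Delta=\Omega\big(\min n^{v(F')-e(F')}(np)^{e(F')}\big)$, where the minimum is over subgraphs $F'\subseteq F$ with at least one edge. Moreover, $v(F')-e(F')$ is positive in a forest and non-negative in a pseudoforest.
\end{proof}

The next lemma is a perturbed version of the usual greedy partial embedding lemma (compare~\cite{BST}). It is important that $\eps$ does not depend on $K$.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
For all $\Delta\in\mathbb N$ and $d,\zeta\in(0,1)$ there is $\eps>0$ such that the following holds for all fixed $t$ and $K$, provided that $np\to\infty$.

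Let $V_1,\dots,V_t$ be disjoint sets of size $N=\Omega(n)$ in an $n$-vertex graph $\Gamma$. Let $R$ be a graph on $[t]$ whose edges correspond to $\eps$-regular pairs of density at least $d$. Let $H$ be a graph of maximum degree at most $\Delta$, with a map $f\colon V(H)\to[t]$ and lists $L(y)\subseteq V_{f(y)}$. Call an edge $yy'$ of $H$ \emph{soft} if $f(y)f(y')\notin E(R)$. Suppose that $V(H)$ is partitioned into sets $Y_0,Y_1,\dots,Y_a$ of size at most $K$ such that:
\begin{enumerate}[(a)]
\item $Y_0$ is independent, and every edge of $H-Y_0$ lies inside some $Y_i$ or joins some $Y_i$ to $Y_{i+1}$;
\item every soft edge lies inside some $Y_i$; the soft edges in each $Y_i$ form a pseudoforest, and for all but at most $K$ indices $i$ they form a forest;
\item $|L(y)|\ge\zeta N+|f^{-1}(f(y))\cap(Y_1\cup\dots\cup Y_i)|$ for all $i\ge0$ and $y\in Y_i$.
\end{enumerate}
Then w.h.p.\ there is an embedding of $H-Y_0$ into $\Gamma\cup\Gnp$ which respects the lists and has the following property. For every $y\in Y_0$, at least $(d/2)^\Delta|L(y)|$ vertices of $L(y)$ are adjacent in $\Gamma$ to the images of all neighbours of $y$.
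\end{lemma}

\begin{proof}
Take $\eps=(d/2)^\Delta\zeta/(4\Delta)$. We embed $Y_i$ in step $i$, and write $Z_i$ for the set of vertices used before that step. Put $L^*(y)=L(y)$ for $y\in Y_0\cup Y_1$, and $L^*(y)=L(y)\setminus Z_{i-1}$ for $y\in Y_i$ with $i\ge2$. By (c), $|L^*(y)|\ge\zeta N$. By (a), the set $L^*(y)$ is known before any neighbour of $y$ is embedded. For an unembedded vertex $y$, let $C(y)$ consist of those vertices of $L^*(y)$ which are adjacent in $\Gamma$ to the images of all embedded vertices joined to $y$ by a non-soft edge. We maintain that $|C(y)|\ge(d/2)^e|L^*(y)|$, where $e$ is the number of these embedded vertices.

In step $i$, first ignore the soft edges and embed the vertices $y\in Y_i$ one at a time into their sets $C(y)$. At most $2K$ vertices of $C(y)$ are occupied. By regularity, at most $\Delta\eps N$ of them would violate the invariant for a neighbour of $y$. Each vertex therefore has $\Omega(n)$ possible images, and we obtain a family $\Phi$ of $\Omega(n^{|Y_i|})$ admissible embeddings of $Y_i$. It remains to find a member of $\Phi$ which maps the soft edges into the random graph.

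The family $\Phi$ is determined by $i$, the set $Z_{i-1}$, and the images of $Y_{i-1}$ and of the neighbours of $Y_0$. Hence only $2^nn^{O(1)}$ families can occur. By Lemma~\ref{lem:janson} and the union bound, w.h.p.\ a single round serves all the steps in which the soft edges form a forest. For each of the at most $K$ other steps we apply Lemma~\ref{lem:janson} to a fresh round.
\end{proof}

For short paths with lists we use depth-first search, as in~\cite{KrS}.

\begin{lemma}\label{lem:dfs}
Let $L_1,\dots,L_k\subseteq V$ be sets of size at least $\lambda$, where $\lambda\ge4k$ and $\lambda p\to\infty$, and let $v_0\notin V$. Then w.h.p.\ the random graph on $V\cup\{v_0\}$ with edge probability $p$ contains a path $v_0v_1\dots v_k$ with $v_i\in L_i$ for all $i\in[k]$. The same holds for directed paths in the random digraph.
\end{lemma}

\begin{proof}
Maintain a path starting at $v_0$. If its last vertex $v$ has index $i<k$, query one by one the unqueried pairs $vu$ such that $u\in L_{i+1}$ has never been visited. When an edge is found, visit $u$ and append it to the path. If no such pair is left, discard $v$. No pair is queried twice, so the answers can be read from a sequence of independent trials. By Chernoff's inequality, w.h.p.\ for every $r\ge1$ the first $r\lambda/2$ trials contain at least $3r$ successes.

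Consider the period during which at most $\lambda/2$ vertices of $V$ have been visited. Each vertex discarded in this period has made at least $\lambda/2$ queries. So, by the time of the $r$-th discard, at least $3r$ vertices of $V$ have been visited. It follows that $v_0$ is not discarded and that at least two thirds of the visited vertices are on the current path. The path thus reaches length $k$ by the time $2k\le\lambda/2$ vertices have been visited.
\end{proof}

Part (b) of the following lemma is a variant of results in~\cite{BPSStri,BPSSsq}. We include the short proof.

\begin{lemma}\label{lem:triangles}
\begin{enumerate}[(a)]
\item If $Np\to\infty$ and $(Np)^3=o(N)$, then w.h.p.\ $G_{N,p}$ contains $(Np)^3/7$ disjoint triangles.
\item Let $x\ge1$, and let $D$ be an $N$-vertex graph with $\delta(D)\ge x/2$ and $\Delta(D)=o(N)$. If $p=\Omega(\log N/N)$, then w.h.p.\ $D\cup G_{N,p}$ contains $20x$ disjoint triangles.
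\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Chebyshev's inequality there are w.h.p.\ $(1+o(1))(Np)^3/6$ triangles. The expected number of intersecting pairs of triangles is $O(N^5p^6+N^4p^5)=o((Np)^3)$.

(b) Fix a set $Z$ of at most $60x$ vertices. The graph $D-Z$ has at least $xN/4-60x\Delta(D)\ge xN/5$ edges. Apply Janson's inequality to the sets $\{uw,vw\}$, where $uv\in E(D-Z)$ and $w\notin Z\cup\{u,v\}$. We have $\lambda\ge xN^2p^2/10$. Each of these sets shares an edge with at most $4\Delta(D)$ others, so $\bar\Delta\le\lambda(1+4\Delta(D)p)=o(\lambda Np)$. Hence the probability that $D\cup G_{N,p}$ has no triangle outside $Z$ is $e^{-\omega(xNp)}=N^{-\omega(x)}$. Take a union bound over $Z$ and consider a maximal family of disjoint triangles.
\end{proof}

\section{The List Hamiltonicity Lemma}\label{sec:list}

The constant in Theorem~\ref{thm:main} comes from the following lemma.

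\begin{lemma}[List Hamiltonicity Lemma]\label{lem:list}
Let $\eps>0$ and $p\ge(1+\eps)\log N/N$. Let $V$ be a set of $N$ vertices, and let $x,y$ be two further vertices. Let $L_1,\dots,L_N\subseteq V$ be lists such that each list misses $o(N)$ vertices and each vertex is missed by $o(N)$ lists. Then w.h.p.\ the random graph on $V\cup\{x,y\}$ with edge probability $p$ contains a path $xv_1\dots v_Ny$ with $v_i\in L_i$ for all $i\in[N]$.
\end{lemma}

A random set $F$ is \emph{$q$-spread} if $\Pr[F'\subseteq F]\le q^{|F'|}$ for every set $F'$. We need the theorem of Frankston, Kahn, Narayanan, and Park, and a standard fact about matchings (compare~\cite{PSSS}).

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K_0$ with the following property. Let $F$ be a $q$-spread random subset of a finite set $Z$ with $|Z|\ge2$. Then a binomial random subset of $Z$ of density $\min\{1,K_0q\log|Z|\}$ contains a member of the support of $F$ with probability at least $1/2$.
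\end{theorem}

\begin{lemma}\label{lem:matching}
In a bipartite graph with parts of size $M$ and minimum degree at least $3M/4$, a uniformly random perfect matching is $(700/M)$-spread.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be disjoint edges. First suppose that $r\le M/4$. In a perfect matching containing these edges, $e_r$ can be switched along a $4$-cycle with at least $M/2-r\ge M/4$ matching edges other than $e_1,\dots,e_r$. The resulting matching contains $e_1,\dots,e_{r-1}$ and determines the original one. So $e_r$ has conditional probability at most $4/M$ given $e_1,\dots,e_{r-1}$, and the bound follows by induction.

Now let $r>M/4$. Removing perfect matchings one at a time shows that the graph has a regular spanning subgraph of degree at least $M/4$. By the Egorychev--Falikman theorem~\cite[Chapter~12]{vLW}, it has at least $4^{-M}M!$ perfect matchings. The probability in question is thus at most $4^M(M-r)!/M!\le(256e/M)^r$.
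\end{proof}

We also use the local lemma in the following form~\cite[Theorem~2.1]{HSS}. Consider bad events determined by independent random variables, and let $z\in(0,1)$. Suppose that each bad event shares a variable with at most $D$ others and has probability at most $z(1-z)^D$. Then with positive probability no bad event occurs. Moreover, if an event shares a variable with at most $r$ bad events, then conditioning on this outcome increases its probability by a factor of at most $(1-z)^{-r}$.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We may assume $\eps\le1$. Fix a large integer $\ell$. We show that the failure probability is at most $2^{-\lfloor c_0\eps\ell\rfloor}+o(1)$ for an absolute constant $c_0>0$, which suffices since $\ell$ is arbitrary. We use one round $G_0$ with edge probability $(1+\eps/2)\log N/N$ and three small rounds with edge probability $(\eps/6)\log N/N$.

Using the first small round and Lemma~\ref{lem:dfs}, extend the path from $x$ by fewer than $\ell$ steps. After renaming, we may assume that $N=\ell M+2$ for an integer $M$. In the second small round, w.h.p.\ there are disjoint sets $X\subseteq L_1$ and $Y\subseteq L_N$ of size $\ell$ consisting of neighbours of $x$ and of $y$, respectively. By Chernoff's inequality and standard union bounds, w.h.p.\ the graph $G_0[V]$ has the following properties, for some $c=c(\eps)>0$:
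\begin{enumerate}[(G1)]
\item all degrees are between $c\log N$ and $10\log N$;
\item there is an edge between any two disjoint sets of size at least $N/\sqrt{\log N}$;
\item every set $S$ with $|S|\le2N/\sqrt{\log N}$ spans at most $|S|\log^{3/4}N$ edges.
\end{enumerate}
Fix these three rounds. We now construct a random set $F$ of pairs which completes them to a path as required, and we show that $F$ is well spread.

\medskip\noindent\textbf{Layers.}
Choose $v_1\in X$ and $v_N\in Y$ independently and uniformly at random, and split the other vertices of $V$ into $M$ groups of size $\ell$. Independently for each group, distribute its vertices among \emph{layers} $V_1,\dots,V_\ell$ by a uniformly random bijection. Call a vertex of $V$ bad if it has fewer than $c'\log N$ neighbours in some layer, where $c'=c/(4\ell^2)$. The neighbours of a vertex meet at least $c\log N/(2\ell)$ groups. By Chernoff's inequality it is thus bad with probability at most $N^{-c''}$, for some constant $c''>0$. By (G1), this event depends on $O(\log N)$ groups, and each group affects $O(\log N)$ such events. The local lemma applies with $z=N^{-c''/2}$. (A similar partition is used in~\cite{HKS}.) For each choice of $v_1$ and $v_N$, we condition on there being no bad vertex.

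Before the conditioning, a given set $S$ lies in $V_1\cup V_\ell$ with probability at most $(2/\ell)^{|S|}$. This event depends on at most $|S|$ groups, so after the conditioning its probability is at most $(4/\ell)^{|S|}$. Summing over the possible intersections of $S$ with $\{v_1,v_N\}$ gives
\begin{equation}\label{eq:ends}
\Pr\big[S\subseteq V_1\cup V_\ell\cup\{v_1,v_N\}\big]\le(5/\ell)^{|S|}.
\end{equation}

Any two layers are joined by a perfect matching in $G_0$. Otherwise Hall's theorem gives a set $S$ in one layer and a set $T$ in the other, with no edges between them, such that $|S|+|T|=M+1$ and $|S|\le|T|$. By (G2), $|S|<N/\sqrt{\log N}$. The set $S$ has fewer than $|S|$ neighbours in the other layer, and together with them it spans at least $c'|S|\log N$ edges. This contradicts (G3). Consequently, the layers are covered by $M$ disjoint paths in $G_0$, each passing through $V_1,\dots,V_\ell$ in this order. Fix such paths.

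\medskip\noindent\textbf{Slots.}
Split the positions $2,\dots,N-1$ into $M$ consecutive \emph{slots} of length $\ell$. A path \emph{fits} a slot if each of its vertices belongs to the list of the corresponding position. Every path fits all but $o(N)$ slots, and every slot is fitted by all but $o(N)$ paths. Assign the paths to slots which they fit by a uniformly random perfect matching. This gives an ordering $v_1,\dots,v_N$ which respects the lists. Let $F$ be the set of the $M+1$ consecutive pairs in this ordering that do not lie inside a slot. It remains to find a member of the support of $F$ in the last small round.

\medskip\noindent\textbf{Spread.}
Let $F'$ be a set of $r$ pairs. Since $F$ is a matching, $F'\subseteq F$ forces $2r$ specified vertices to lie in $V_1\cup V_\ell\cup\{v_1,v_N\}$. By~\eqref{eq:ends}, this has probability at most $(5/\ell)^{2r}$. Now condition on $v_1$, $v_N$, and the paths. If $F'\subseteq F$ is still possible, then $F'$ strings some of the paths, and possibly $v_1$ and $v_N$, into chains. Once we choose a slot for the first path of a chain, the slots of all its paths are determined. We apply Lemma~\ref{lem:matching} and a union bound over these choices. With $K=700$, a chain using $a$ pairs of $F'$ contributes the following factor.
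\begin{itemize}
\item If it contains neither $v_1$ nor $v_N$, it has $a+1$ paths and at most $M$ locations. The factor is at most $M(K/M)^{a+1}$.
\item If it contains exactly one of them, it has $a$ paths and one location. The factor is $(K/M)^a$.
\item If it contains both, it has $M$ paths and one location, and $a=M+1$. The factor is $(K/M)^M$.
\end{itemize}
In each case the factor is at most $(K^2/M)^a$. Therefore
\[
\Pr[F'\subseteq F]\le\Big(\frac{25K^2}{\ell^2M}\Big)^r\le\Big(\frac{26K^2}{\ell N}\Big)^r.
\]
By Theorem~\ref{thm:FKNP}, a random graph on $V$ with edge probability $52K_0K^2\log N/(\ell N)$ contains a member of the support of $F$ with probability at least $1/2$. The last small round contains $\lfloor c_0\eps\ell\rfloor$ independent random graphs of this density, which completes the proof.
\end{proof}

\section{The Non-extremal Lemma}\label{sec:nonext}

The next lemma deals with the part $A_0$ from the outline. Besides a power of a cycle, it provides a set $U$ of vertices that can later be used in other positions. It also keeps the members of a given small set $W$ far apart.

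\begin{lemma}[Non-extremal Lemma]\label{lem:nonext}
Let $b\ge3$ and $\gamma>0$. Let $\Gamma$ be an $n$-vertex graph with $\delta(\Gamma)\ge(1-2/b-o(1))n$ in which every set of at least $(2/b-\gamma)n$ vertices spans at least $\gamma n^2$ edges. Alternatively, let $b=1$ and let $\Gamma$ be arbitrary. Let $u,g\ge0$ be integers and let $W,L_1,\dots,L_g\subseteq V(\Gamma)$, where $u$, $g$, $|W|$, and all $n-|L_i|$ are $o(n)$.

If $np\to\infty$, then w.h.p.\ there are a set $U\subseteq V(\Gamma)\setminus W$ of size $u$ and a cyclic ordering $v_1,\dots,v_{n-u}$ of $V(\Gamma)\setminus U$ with the following properties in $\Gamma\cup\Gnp$:
\begin{enumerate}[(i)]
\item any two vertices at distance less than $b$ are adjacent;
\item $v_i\in L_i$ for all $i\in[g]$;
\item there are disjoint intervals $I_x$, for $x\in U\cup W$, each of $10b+1$ consecutive vertices with indices between $g+1$ and $g+O(u+|W|+1)$, such that every $x\in U$ is adjacent to all of $I_x$ and every $x\in W$ is the middle vertex of $I_x$.
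\end{enumerate}
\end{lemma}

We first do the necessary work in the reduced graph. Fix $b\ge3$, put $\beta=2/b$ and $k=\lfloor b/2\rfloor$, and consider words whose letters are vertices of a graph $R$. Two letters \emph{clash} if they are equal or non-adjacent. The \emph{clash graph} of a word has the positions as vertices, and joins two positions at distance less than $b$ if their letters clash. Its edges are the ones we shall have to take from $\Gnp$.

A \emph{frame} is a word of length $b$ whose clash graph is a matching. A word of length at least $b$ is \emph{smooth} if any $b$ consecutive letters form a frame. In the clash graph of a smooth word every position has at most one earlier neighbour, so this graph is a forest. A \emph{basic frame} is one of the form
\[
c_1c_1\dots c_kc_k\quad\text{($b$ even)},\qquad c_1c_1\dots c_kc_kc_{k+1}\quad\text{($b$ odd)},
\]
where the $c_i$ are the distinct vertices of a clique.

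A \emph{hub} is a clique $Q$ with $k+1$ vertices. For each hub fix an ordering $c_1,\dots,c_{k+1}$ and put $\sigma_Q=c_1c_1\dots c_{k+1}c_{k+1}$. This word is smooth. Since $2k+1\ge b$,
\begin{equation}\label{eq:cut}
\text{no edge of the clash graph of $\sigma_Q\sigma_Q$ joins its two halves.}
\end{equation}
A \emph{link} from a hub $Q$ to a hub $Q'$ is a word which begins with $\sigma_Q$, ends with $\sigma_{Q'}$, and whose clash graph is a pseudoforest. By~\eqref{eq:cut}, a link from $Q$ to $Q'$ followed by a link from $Q'$ to $Q''$ is again a link. A \emph{loop} at $Q$ is a smooth link from $Q$ to itself.

Part (d) below is a fractional stability statement of the kind proved more generally in~\cite{AKRT}. We give a direct proof of the exact form that we need.

\begin{lemma}\label{lem:reduced}
Let $0<\mu\ll\gamma<1/b$, and let $R$ be a graph on $[t]$ such that
\begin{enumerate}[(R1)]
\item every vertex is non-adjacent to at most $(\beta+\mu)t$ vertices, itself included;
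\item every set of at least $(\beta-\gamma)t$ vertices spans an edge.
\end{enumerate}
Let $Z\subseteq[t]$ satisfy $|Z|\le\mu t$. Then the following hold.
\begin{enumerate}[(a)]
\item For every $S\subseteq[t]$ with $|S|\ge(1-\beta-\mu)t$, there is a basic frame avoiding $Z$ whose doubled letters lie in $S$.
\item For every basic frame $\phi$ avoiding $Z$ and every $a\ge2$, there is a loop avoiding $Z$ which consists of $a$ consecutive copies of $\phi$ and $O_b(1)$ further letters.
\item There is a link from any hub to any other hub.
\item For any $\kappa_1,\dots,\kappa_t\in[1-\mu,1]$ there are weights $a_\phi\ge0$ on the basic frames such that each letter $i$ has total weight $\kappa_i$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $b$ is odd, then $k\beta=1-1/b$, so by (R1) we can choose $c_1,\dots,c_k\in S\setminus Z$ and then $c_{k+1}\notin Z$ greedily. If $b$ is even, choose $c_1,\dots,c_{k-2}\in S\setminus Z$ greedily. They have at least $(\beta-k\mu)t$ common neighbours in $S\setminus Z$, and (R2) gives an edge $c_{k-1}c_k$ among these.

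(b) A \emph{move} turns a frame into another frame by changing one letter. The concatenation of a sequence of frames, each obtained from the previous one by a move or equal to it, is smooth. Indeed, any $b$ consecutive letters form a cyclic shift of one of the frames. We use two observations.

First, any two frames with all letters in a hub $Q$ are connected by at most $2b$ moves within $Q$. To see this, take two tokens for each vertex of $Q$, and view a frame as a placement of $b$ of these $2k+2>b$ tokens. We may always replace a token by an unused one. We can therefore correct the coordinates one by one, first freeing the required token if necessary.

Second, if two basic frames differ only in one doubled letter, then they are connected by two moves.

Say that a frame $\phi$ is \emph{tied} to $Q$ if a sequence of moves leads from $\phi$ to a frame with all letters in $Q$. The first $b$ letters of $\sigma_Q$ form such a frame, and so do the last $b$. By the first observation, there is then a smooth word beginning with $\sigma_Q$ and ending with $\phi\phi$. Likewise, there is one beginning with $\phi\phi$ and ending with $\sigma_Q$.

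If $b$ is odd, the letters of a basic frame form a hub. If $b$ is even, then by (R1) and (R2) the letters $c_1,\dots,c_{k-1}$ have two adjacent common neighbours outside $Z$. These complete a hub, to which the frame is tied by the second observation. In both cases we need $O_b(1)$ moves, all avoiding $Z$, and (b) follows.

(c) We begin with a general fact. Suppose that any $l$ vertices of a graph, not necessarily distinct, have a common neighbour. Then any two $l$-cliques are joined by a sequence of $l$-cliques in which consecutive members share $l-1$ vertices. This is trivial for $l=1$. For $l\ge2$, all $l$-cliques containing a given vertex are joined, by induction applied to its neighbourhood. Furthermore, any two vertices have a common neighbour, and every edge lies in an $l$-clique. The fact follows.

\emph{Suppose that $b$ is odd.} By (R1) the fact applies with $l=k$, and every $k$-clique lies in a hub. It therefore suffices to link hubs $Q=S\cup\{a,c\}$ and $Q'=S\cup\{a',c'\}$ with $|S|=k-1$. Let $\psi$ be the word listing each vertex of $S$ twice in a row, and put
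\[
\phi=\psi\,a\,a\,c,\qquad\phi'=\psi\,c'a'a'.
\]
Concatenate a smooth word leading from $\sigma_Q$ to $\phi\phi$ with one leading from $\phi'\phi'$ to $\sigma_{Q'}$. Consider the copies of $\phi$ and $\phi'$ at the junction. The edges of the clash graph between them are of two kinds. For each vertex of $S$, there is an edge from its second occurrence in $\phi$ to its first occurrence in $\phi'$. All other edges lie on the path
\[
(\text{second }a),\quad c',\quad c,\quad(\text{first }a').
\]
The positions of $c$ and $c'$ have no other neighbours. List all positions in their natural order, except that this $c$ is postponed until just after this $c'$. Then every position has at most one earlier neighbour, so the clash graph is a forest.

\emph{Suppose that $b$ is even}, so that $\beta=1/k$. By (R1) and (R2), every $(k-1)$-clique $T$ lies in a hub. By the second observation, every basic frame whose letters include $T$ is tied to every hub containing $T$. Hence all hubs containing $T$ are linked to each other. They are also linked to the hubs containing another $(k-1)$-clique $T'$ whenever $T\cup T'$ is a $k$-clique. The fact above applies with $l=k-1$. It thus remains to link the hubs containing $S\cup\{a\}$ to those containing $S\cup\{a'\}$, where $S$ is a $(k-2)$-clique and $a,a'$ lie in its common neighbourhood $N(S)$.

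If $a$ and $a'$ lie in the same component of $R[N(S)]$, we simply follow a path from $a$ to $a'$. So suppose that they do not. By (R1), the graph $R[N(S)]$ has minimum degree at least $(\beta-(k-1)\mu)t$, so every component has at least this many vertices. As there is more than one component, (R1) now shows that each vertex is non-adjacent to at most $k\mu t$ vertices of its own component. The components of $a$ and $a'$ therefore contain cliques $a_1a_2a_3a_4$ and $a'_1a'_2a'_3a'_4$, respectively. With $\psi$ as before, put
\[
\phi=\psi\,a_1a_2a_3a_4,\qquad\phi'=\psi\,a'_1a'_2a'_3a'_4.
\]
Two moves turn $\phi$ into the basic frame $\psi\,a_1a_1a_3a_3$, so $\phi$ is tied to a hub $Q\supseteq S\cup\{a_1\}$. Similarly, $\phi'$ is tied to a hub $Q'\supseteq S\cup\{a'_1\}$. Concatenate smooth words as in the odd case. At the junction, $a_i$ is joined to $a'_{i'}$ precisely when $i'<i$. These six edges form a connected graph on six positions, and these positions have no other neighbours. Every other position has at most one earlier neighbour. So the clash graph is a pseudoforest, and we have a link from $Q$ to $Q'$. Paths from $a$ to $a_1$ and from $a'_1$ to $a'$ complete the argument.

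(d) Rescale so that $\sum_i\kappa_i=1$, and regard $\kappa_i$ as the weight of the vertex $i$. Every non-neighbourhood has weight at most $\beta':=\beta+3\mu$, and every set of weight at least $\beta-\gamma/2$ spans an edge. By the separation theorem, it suffices to show the following. For every $y\colon[t]\to\mathbb R$ there is a basic frame such that the average of $y$ over its $b$ letters is at most $\sum_i\kappa_iy(i)$.

Represent the vertices, in increasing order of $y$, by consecutive half-open intervals of lengths $\kappa_i$ which partition $[0,1)$. This turns $y$ into a non-decreasing function $\hat y$ on $[0,1)$ with integral $\sum_i\kappa_iy(i)$. The \emph{rank} of a vertex is the left endpoint of its interval. For $z<1$, the vertices of rank at most $z$ have total weight more than $z$, and $y\le\hat y(z)$ on them.

Let $l=\lceil b/2\rceil$, and note that $(l-1)\beta'<1$. A greedy choice gives a basic frame $\phi_0$ on a clique $c_1,\dots,c_l$ in which $c_r$ has rank at most $(r-1)\beta'$ for every $r$. For $i\in[l-1]$ put $z_i=i\beta-\gamma/4$, so that $(i-1)\beta'<z_i<i\beta'$. There is also a basic frame $\phi_i$ with the same bounds on the ranks, except that both $c_i$ and $c_{i+1}$ have rank at most $z_i$. Indeed, the common neighbours of $c_1,\dots,c_{i-1}$ of rank at most $z_i$ have weight at least $\beta-\gamma/2$, so they span an edge. The later vertices are again chosen greedily.

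Choose each of $\phi_1,\dots,\phi_{l-1}$ with probability $\gamma/8$, and $\phi_0$ otherwise. Then choose one of the $b$ letters of this frame uniformly, and let $\rho$ be the bound on its rank specified above. For $i\in[l-1]$ we have
\[
b\Pr[\rho\le z]\ge
\begin{cases}
2i-\gamma/4\ge bz_i,&\text{if }(i-1)\beta'\le z<z_i,\\
2i+\gamma/8\ge bi\beta',&\text{if }z_i\le z<i\beta',
\end{cases}
\]
and $\Pr[\rho\le z]=1$ for $z\ge(l-1)\beta'$. Thus $\Pr[\rho\le z]\ge z$ for all $z\in[0,1)$. It follows that $\mathbb E\,\hat y(\rho)\le\int_0^1\hat y$, so one of the frames is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonext}]
If $b=1$, then (i) is vacuous. By Lemma~\ref{lem:janson} and the union bound, w.h.p.\ every set of $n/2$ vertices contains a star with $11$ leaves in $\Gnp$. Take $u$ disjoint such stars avoiding $W$, let $U$ be the set of their centres, and use their sets of leaves as the intervals $I_x$ for $x\in U$. The rest of the ordering can be chosen greedily.

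Now let $b\ge3$. We may assume $\gamma<1/b$. Put $\Delta=13b$ and choose constants
\[
0<\eps\ll\zeta\ll\xi\ll d\ll\mu\ll\gamma,
\]
with $\eps$ small enough for Lemma~\ref{lem:embed}. Let $W'$ consist of $W$ and $u$ other vertices. Apply Theorem~\ref{thm:reg} to $\Gamma-W'$, obtaining a partition $V_0,\dots,V_t$, a graph $\Gamma'$, and a reduced graph $R$. Write $N=|V_1|$. For every $x\in V(\Gamma)$, let $S_x$ be the set of $i\in[t]$ such that $x$ has at least $dN$ neighbours in $V_i$ in $\Gamma$.

\begin{assumptions}{Lemma~\ref{lem:reduced}}
The minimum degree condition gives (R1), and it also gives $|S_x|\ge(1-\beta-\mu)t$ for every $x$. An independent set of $(\beta-\gamma/2)t$ vertices in $R$ would give at least $(\beta-\gamma)n$ vertices spanning at most $(d+\eps)n^2<\gamma n^2$ edges of $\Gamma$. Hence (R2) holds with $\gamma/2$ in place of $\gamma$.
\end{assumptions}

Choose sets $X_i\subseteq V_i$ of size $\xi N$ such that every vertex $x$ has at least $d\xi N/2$ neighbours in $X_i$ for all $i\in S_x$. Random subsets have this property w.h.p. Put $X=\bigcup_iX_i$ and fix a hub $Q_0$.

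Given a collection of loops, we \emph{chain} them as follows. We group them by their hubs and concatenate them, inserting links from Lemma~\ref{lem:reduced}(c) so that the resulting word leads from $Q_0$ to $Q_0$. As $t$ is bounded, this takes $O(1)$ links of length $O(1)$.

\medskip\noindent\textbf{Absorbers.}
Let $x$ be a vertex, and let $Z$ be a set of at most $\mu t$ letters. By Lemma~\ref{lem:reduced}(a) and (b), there is a loop avoiding $Z$ which contains $30$ consecutive copies of a basic frame whose doubled letters lie in $S_x$. Its length is at most some $\ell_0=\ell_0(b)$. Fix an interval of $10b+1$ positions within copies $2$ to $13$, and call it the \emph{socket}.
\begin{itemize}
\item If $b$ is even, \emph{mark} the positions of the socket.
\item If $b$ is odd, let $w$ be the last position of copy $20$. Mark the positions at distance between $1$ and $b-1$ from $w$, and add \emph{extra edges} from $w$ to all positions of the socket.
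\end{itemize}
We call the result an \emph{absorber} for $x$. All marked positions have letters in $S_x$. For odd $b$, the extra edges between clashing letters form a star on positions that are isolated in the clash graph. Together with the clash graph they thus still form a forest.

Suppose that an absorber has been embedded, including its extra edges, with all marked positions in the neighbourhood of $x$. If $b$ is even, call $x$ the \emph{guest} of the absorber. If $b$ is odd, we can replace the image of $w$ by $x$, and we call the displaced vertex the guest. In both cases the guest is adjacent to the whole socket and can be inserted in the middle of it. To \emph{absorb} $x$ means to perform the replacement, if there is one, and then the insertion. This preserves property (i).

Given $\theta>0$ and a set of at most $\mu\theta tN/\ell_0$ vertices, we can choose absorbers for all of them so that each letter is used at most $\theta N+\ell_0$ times. To do so, choose them one by one, with $Z$ being the set of letters already used $\theta N$ times.

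\medskip\noindent\textbf{First stage.}
Choose absorbers for all vertices of $W'\cup X$ in this way, with $\theta=d/10$. Form a word from the following, in order:
\begin{enumerate}[(1)]
\item $\lfloor g/(2k+2)\rfloor+1$ copies of $\sigma_{Q_0}$;
\item the chained absorbers for $W'$;
\item the chained absorbers for $X$.
\end{enumerate}
So far each letter $i$ has been used $n_i\le dN/5$ times. Apply Lemma~\ref{lem:reduced}(d) with $\kappa_i=1-\xi-2\zeta-n_i/N$. Let $A$ be a constant which is large in terms of $t$ and $\zeta$. For every basic frame $\phi$, take $\lfloor a_\phi N/A\rfloor$ loops containing $A$ copies of $\phi$ each, as given by Lemma~\ref{lem:reduced}(b). Chain all these loops and append them to the word. Rounding, links, and the further letters of the loops affect the letter counts by at most $O_b(n/A)+O(1)\le\zeta N$. Thus every letter is now used between $(1-\xi-3\zeta)N$ and $(1-\xi-\zeta)N$ times. Finally, add one more copy of $\sigma_{Q_0}$ at each end, and let $Y_0$ be the set of positions of these two copies.

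Let $H$ be the graph on the positions which consists of the extra edges and all pairs at distance less than $b$, except for pairs inside $Y_0$. Let $f$ map each position to its letter. A position with letter $i$ receives the list $X_i$ if it is in $Y_0$, and $V_i\setminus X_i$ otherwise. We intersect the lists of the first $g$ positions of (1) with $L_1,\dots,L_g$, respectively. We intersect the list of each marked position in the absorber for $x$ with $N_\Gamma(x)$. Now apply Lemma~\ref{lem:embed} to $\Gamma'$, using one round.

\begin{assumptions}{Lemma~\ref{lem:embed}}
The sets $Y_1,Y_2,\dots$ are the individual copies of $\sigma_{Q_0}$, loops, and links. They have bounded size, and $\Delta(H)\le13b$. Condition (a) is clear. Condition (b) follows from~\eqref{eq:cut}, since only the $O(1)$ links can contain cycles of soft edges. The restricted lists have size at least $dN/2$ and occur only in (1)--(3), where each letter is used at most $dN/5$ times. The other lists outside $Y_0$ have size $(1-\xi)N$, and those in $Y_0$ have size $\xi N$. This gives (c).
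\end{assumptions}

We obtain the $(b-1)$-st power of a path which avoids $W'\cup X$. The set $V^*$ of uncovered vertices outside $W'\cup X$ has size at most $4\zeta n$. Put $\nu=(d/2)^\Delta\xi/2$. For each position in $Y_0$ we also obtain at least $2\nu N$ \emph{candidates} in $X$, which are adjacent to the relevant vertices at the end of the path.

\medskip\noindent\textbf{Second stage.}
Choose absorbers for all vertices of $V^*$, with $\theta=\nu/2$. Chain them and add a copy of $\sigma_{Q_0}$ at each end. We identify the first of these copies with the copy at the end of the previous word, and the last with the copy at its beginning. Their lists are the sets of candidates. Every other position with letter $i$ receives the list $X_i$, intersected with $N_\Gamma(x)$ if it is marked in the absorber for $x$. Apply Lemma~\ref{lem:embed} with a fresh round and no set $Y_0$.

\begin{assumptions}{Lemma~\ref{lem:embed}}
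Conditions (a) and (b) hold as before. All lists have size at least $2\nu N$, every letter is used at most $\nu N$ times, and $\zeta\le\nu$. Hence (c) holds.
\end{assumptions}

The two stages together give the $(b-1)$-st power of a cycle. It misses only $W'$, $V^*$, and a subset of $X$, and it contains an absorber for each missing vertex. Absorb all missing vertices other than the $u$ vertices of $W'\setminus W$. For these, perform only the replacement (if $b$ is odd), and let $U$ be the set of their guests. Number the resulting cycle from the beginning of (1). Then (i) and (ii) hold. For $x\in U$, let $I_x$ be its socket. For $x\in W$, let $I_x$ be the interval centred at $x$, which lies inside its absorber. All these intervals belong to (2), which has length $O(|W'|+1)$. This gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $s=m+1$ and $C=7s$. The degree condition says that
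\begin{equation}\label{eq:deg}
\text{every vertex is non-adjacent in $\Gamma$ to at most $2n/s+h$ vertices, itself included.}
\end{equation}
We reserve a \emph{main round} with edge probability $(1+\eps/2)\frac s2\log n/n$. The remaining probability is split into a bounded number of rounds of density $\Theta(\log n/n)$, and the first of these also receives the term $Ch^{1/3}/n$. It suffices to show that every sequence of graphs $\Gamma$ satisfying the assumptions has a subsequence along which the conclusion holds w.h.p.

\medskip\noindent\textbf{The partition.}
Let $j\ge0$ be the largest integer with the following property. Along some subsequence there are disjoint sets $A_1^*,\dots,A_j^*$ of size $(2/s+o(1))n$, each having only $o(n^2)$ non-edges to its complement. Pass to this subsequence, let $A_0^*$ be the set of remaining vertices, and put $b=s-2j\ge0$. Then $|A_0^*|=(b/s+o(1))n$. We have $b\ne2$, as otherwise $A_0^*$ would be another such set. Moreover, there is $\gamma>0$ such that for large $n$
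\begin{equation}\label{eq:dense}
\text{every subset of $A_0^*$ with at least $(2/s-\gamma)n$ vertices spans at least $\gamma n^2$ edges.}
\end{equation}
Otherwise, along a subsequence, $A_0^*$ would contain a set of at least $(2/s-o(1))n$ vertices spanning $o(n^2)$ edges. By~\eqref{eq:deg}, this set would have size $(2/s+o(1))n$ and $o(n^2)$ non-edges to its complement, contrary to the choice of $j$. If $j=0$, the theorem now follows from Lemma~\ref{lem:nonext} with $u=g=0$ and $W=\varnothing$. So assume $j\ge1$.

Put $w_0=b$ and $w_1=\dots=w_j=2$. Let $\eta=\eta(n)$ tend to zero so slowly that $\eta^2\log n\to\infty$, that $h$ and all $\big||A_i^*|-w_in/s\big|$ are at most $\eta^8n$, and that at most $\eta^8n^2$ non-edges join different sets $A_i^*$. Call a vertex \emph{atypical} if it has more than $\eta^4n$ non-neighbours outside its own set. If $b=0$, declare all vertices of $A_0^*$ atypical as well. There are $O(\eta^4n)$ atypical vertices.

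We modify the partition in two steps. First, if an atypical vertex has fewer than $\eta n$ neighbours in some $A_i^*$ with $i\ge1$, assign it to part $i$. By~\eqref{eq:deg}, it has at most $\eta n+2\eta^8n$ non-neighbours outside $A_i^*$. Assign all other atypical vertices to part $0$. Second, as long as some part $i\ge1$ has more than $2n/s$ vertices and contains a vertex with more than $\eta n$ neighbours in that part, move this vertex to part $0$ and declare it atypical. The second step makes $O(\eta^4n)$ moves.

Denote the resulting parts by $A_0,\dots,A_j$, and let $W$ be the set of atypical vertices in $A_0$. Put $e_i=|A_i|-w_in/s$. The construction gives the following properties in $\Gamma$.
\begin{enumerate}[(P1)]
\item All $|e_i|$ and the number of atypical vertices are $O(\eta^4n)$.
\item A typical vertex has $O(\eta^4n)$ non-neighbours outside its part. Every vertex not in $W$ has at most $2\eta n$ non-neighbours outside its part.
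\item Every vertex of $W$ has at least $\eta n/2$ neighbours in each of $A_1,\dots,A_j$.
\item If $i\ge1$ and $e_i>0$, then $\Gamma[A_i]$ has maximum degree at most $\eta n$. By~\eqref{eq:deg}, its minimum degree is at least $e_i-h$.
\end{enumerate}

\medskip\noindent\textbf{Surpluses and deficits.}
Since $\sum_ie_i=0$, there are reals $f_{ik}\ge0$, indexed by the pairs with $e_i>0>e_k$, such that $\sum_kf_{ik}=e_i$ and $\sum_if_{ik}=-e_k$. Note that $e_k<0$ implies $w_k>0$. Put $y_{ik}=\lfloor f_{ik}/w_k\rfloor$ for these pairs, and $y_{ik}=0$ for all other pairs. With $q=\lfloor n/s\rfloor-s$, define integers $z_0,\dots,z_j$ by
\begin{equation}\label{eq:count}
|A_i|=w_iq+z_i+\sum_kw_ky_{ik}-w_i\sum_ky_{ki}.
\end{equation}
The choice of $q$ outweighs the rounding errors, so $0\le z_i=O(1)$. Set
\[
u=z_0+2\sum_ky_{0k}\qquad\text{and}\qquad\tau_i=z_i+\sum_k(w_k+2)y_{ik}\quad\text{for }i\in[j].
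\]
Then $u=O(\eta^4n)$ and $\tau_i\le3e_i^++O(1)$.

\medskip\noindent\textbf{Paths of triangles.}
Fix $i\in[j]$. After adding the first round, w.h.p.\ $A_i$ contains $T_i:=\lceil18e_i^++\log n\rceil$ disjoint triangles.

\begin{assumptions}{Lemma~\ref{lem:triangles}}
If $e_i>2h+\log n$, then $T_i\le20e_i$, and by (P4) part (b) applies with $D=\Gamma[A_i]$ and $x=e_i$. Otherwise $T_i\le36h+20\log n$. As $|A_i|\ge n/s$ and $h=o(n)$, part (a) gives at least $C^3h/(7s^3)+\Omega(\log^3n)\ge T_i$ disjoint triangles.
\end{assumptions}

By Lemma~\ref{lem:dfs}, a fresh round contains a path on $2\lceil\eta^2n\rceil$ vertices of $A_i$ that avoids these triangles. Taking disjoint edges from this path, we extend the triangles to a family of $\lceil\eta^2n\rceil$ disjoint \emph{blocks}, each an edge or a triangle. Order the vertices of every block. In a fresh round, draw an arc from one block to another if the last vertex of the former is adjacent to the first vertex of the latter. This defines a binomial random digraph on the blocks. By Lemma~\ref{lem:dfs}, w.h.p.\ it contains a directed path through a fifth of the blocks. Choose such a path uniformly at random. By symmetry, its set of blocks is uniformly distributed. As $T_i\to\infty$, w.h.p.\ it includes at least $T_i/6\ge\tau_i+2s$ triangles.

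Any triangle block can be turned into an edge block by dropping its middle vertex. Sacrificing at most two triangles per segment in this way, we obtain a path $P_i$ in $A_i$ which is a concatenation of the following segments:
\begin{itemize}
\item a segment $P_{ii}$ with exactly $z_i$ triangle blocks;
\item for each $k$ with $y_{ik}>0$, a segment $P_{ik}$ with exactly $(w_k+2)y_{ik}$ triangle blocks.
\end{itemize}
Every segment begins and ends with an edge block, and $P_i$ has $O(\eta^2n)$ vertices.

\medskip\noindent\textbf{The pattern.}
We now write down a cyclic word over $\{0,\dots,j\}$ which prescribes the part used at each position. Exponents denote repetition, and the standard \emph{period} is
\[
\pi=0^b\,1\,1\,2\,2\dots j\,j.
\]
Suppose that $P_{ii}$ has $a$ blocks. Obtain $\omega_{ii}$ from $\pi^a$ by replacing the $r$-th occurrence of $ii$ with $iii$ whenever the $r$-th block is a triangle.

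Next, suppose that $k\ne i$ and that $P_{ik}$ has $a$ blocks. In $\pi^{a+y_{ik}}$, the letters $i$ and $k$ occupy $(a+y_{ik})(w_k+2)$ positions. Overwrite these positions by a sequence in which $a$ runs $k^{w_k}$ alternate with $a$ runs of the letter $i$. The runs of $i$ have the same lengths as the blocks of $P_{ik}$, and the sequence starts with whichever of $i$ and $k$ comes first in $\pi$. Its length is $a(w_k+2)+(w_k+2)y_{ik}$, as required. Call the resulting word $\omega_{ik}$. Compared with $\pi^{a+y_{ik}}$, it has $w_ky_{ik}$ more letters $i$ and $w_ky_{ik}$ fewer letters $k$.

Let $\omega_i$ be the concatenation of the words $\omega_{ik}$, including $\omega_{ii}$, in the order of the segments of $P_i$. Consider the cyclic word
\[
\underbrace{\pi^3\,\omega_1\,\pi^3\,\omega_2\,\pi^3\cdots\omega_j\,\pi^3}_{\text{the \emph{head}}}\;\pi\,\pi\cdots\pi,
\]
where the number of periods, counted before the modifications, is $q$. The head has length $O(\eta^2n)$. By~\eqref{eq:count}, the letter $0$ occurs $|A_0|-u$ times, and each letter $i\in[j]$ occurs $|A_i|+2y_{0i}$ times. We claim that the following holds.
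\begin{equation}\label{eq:window}
\parbox{0.85\textwidth}{Any $s$ consecutive positions contain at most $w_k$ letters $k$, for every $k$, unless $k\ge1$ and these letters are exactly the three corresponding to a triangle block.}
\end{equation}
All the words $\omega_{ik}$ begin and end with $\pi$, so it suffices to consider a window of $s$ positions inside one of them. In $\omega_{ii}$, the inserted letters only move the others further apart, and a window meeting two runs of $i$ contains the $s-2$ letters between them. In $\omega_{ik}$ with $k\ne i$, the letters other than $i$ and $k$ are periodic. A window therefore contains exactly $w_k+2$ consecutive terms of the overwriting sequence. If these meet two runs of $k$, they include a whole run of $i$, and so at most $w_k$ letters $k$. If they meet two runs of $i$, they include a whole run of $k$, and so at most two letters $i$. This proves~\eqref{eq:window}.

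For every $i\in[j]$, place $P_i$ on the positions of $\omega_i$ that carry the letter $i$.

\medskip\noindent\textbf{Placing $A_0$.}
First suppose that $b\ge1$. Let $g$ be the number of $0$-positions in the head. For $r\in[g]$, let $L_r$ consist of the vertices of $A_0$ which are adjacent in $\Gamma$ to all placed vertices within distance $m$ of the $r$-th $0$-position. Apply Lemma~\ref{lem:nonext} to $\Gamma[A_0]$ with $W$, $u$, these lists, and a fresh round.

\begin{assumptions}{Lemma~\ref{lem:nonext}}
Recall that $b\ne2$ and $|A_0|=(b/s+o(1))n$. The numbers $u$, $g$, and $|W|$ are $o(n)$, and by (P2) each list misses $O(\eta n)$ vertices. For $b\ge3$ we have $2n/s=(2/b+o(1))|A_0|$, so the degree condition follows from~\eqref{eq:deg}. Since $A_0$ and $A_0^*$ differ in $o(n)$ vertices, the density condition follows from~\eqref{eq:dense}, with $\gamma/2$ in place of $\gamma$.
\end{assumptions}

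Place the resulting cyclic ordering of $A_0\setminus U$ on the $0$-positions. The intervals $I_x$ then lie among the $O(\eta^4n)$ positions following the head. For $x\in U$, call the period containing the middle vertex of $I_x$ the \emph{home} of $x$. If instead $b=0$, then $A_0=W$ and $|A_0|=u$. In this case put $U=A_0$, and use every fourth period after the head as a home until each $x\in U$ has one.

For each $i\in[j]$, take $2y_{0i}$ vertices of $U$, and put each of them on an $i$-position of its home. For each of the remaining $z_0$ vertices of $U$, insert a new position inside its home and put it there. Insertions do not decrease any distances. There are now exactly $n$ positions, and for each $i\in[j]$ the number of empty $i$-positions equals the number of unplaced vertices of $A_i$. Furthermore,
\begin{equation}\label{eq:far}
\parbox{0.85\textwidth}{the vertices of $U\cup W$ are at distance more than $2m$ from each other and from the paths $P_1,\dots,P_j$.}
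\end{equation}
Any two vertices placed so far which lie in different parts and are within distance $m$ are adjacent. This follows from the choice of the lists $L_r$, from~\eqref{eq:far}, and from the periods separating the words $\omega_i$. Any two vertices of $A_0$ within distance $m$ are adjacent as well. For two vertices on $0$-positions this follows from~\eqref{eq:window} and Lemma~\ref{lem:nonext}(i). If one of them is in $U$, it follows from~\eqref{eq:far} and Lemma~\ref{lem:nonext}(iii).

\medskip\noindent\textbf{Placing $A_1,\dots,A_j$.}
At any moment, call an unplaced vertex of $A_i$ \emph{admissible} for an empty $i$-position if it is adjacent in $\Gamma$ to all placed vertices of other parts within distance $m$ of that position. Let $J$ be the interval which starts at the beginning of the head and ends $3s$ positions after the head and all of $U\cup W$ have been passed. Its length is $O(\eta^2n)$.

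For $i=1,\dots,j$ in turn, extend $P_i$ at both ends to a path that fills all empty $i$-positions in $J$. We do this by two applications of Lemma~\ref{lem:dfs} with fresh rounds. The list of a position consists of its admissible typical vertices.

\begin{assumptions}{Lemma~\ref{lem:dfs}}
Consider the at most $2m$ placed vertices of other parts within distance $m$ of the position. If none of them is in $W$, then by (P1) and (P2) the list misses only $O(\eta n)$ vertices of $A_i$. If one of them is in $W$, then by~\eqref{eq:far} all the others are typical. By (P1)--(P3), the list then has size at least $\eta n/2-O(\eta^2n)$. So all lists have size at least $\eta n/3$. The path to be found has length $O(\eta^2n)$, and $\eta\log n\to\infty$.
\end{assumptions}

Finally, for $i=1,\dots,j$ in turn, we join the two ends of this path through all remaining vertices of $A_i$, filling the remaining $i$-positions. For this we use Lemma~\ref{lem:list} in the main round. The list of a position consists of all its admissible vertices.

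\begin{assumptions}{Lemma~\ref{lem:list}}
There are $N=(2/s+o(1))n$ remaining vertices in $A_i$, so the main round has edge probability at least $(1+\eps/3)\log N/N$. The lists depend on the main round only through its edges inside $A_1,\dots,A_{i-1}$. No position outside $J$ is within distance $m$ of a vertex of $W$. Hence, by (P2), each list misses at most $4m\eta n=o(N)$ vertices. Likewise, a vertex of $A_i$ has at most $2\eta n$ non-neighbours outside $A_i$, and each of these excludes it from at most $2m$ lists.
\end{assumptions}

All vertices are now placed. Consider two of them at distance at most $m$. If they lie in different parts, then either we dealt with them when placing $A_0$, or they are adjacent because the later one was admissible. We have also dealt with pairs inside $A_0$. If both lie in $A_i$ for some $i\in[j]$, then by~\eqref{eq:window} they are consecutive on the cycle we have built through $A_i$, or they belong to the same triangle block. In every case they are adjacent. Thus w.h.p.\ $\Gamma\cup\Gnp$ contains the $m$-th power of a Hamilton cycle. \qed

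\end{document}
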